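\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Edge observations in bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szegedy proved that coloured stars, and even coloured paths of length two, determine the local-global topology. Coloured edges do not. We determine what edges see. For non-bipartite Ramanujan graphs they see everything: local-global convergence is equivalent to convergence of quotients, and even to convergence of the ground state energies of pair interactions. For the same graphs, right convergence is equivalent to large deviation convergence and implies local-global convergence. The Ramanujan bound is sharp: for every $d\geq3$ and $\varepsilon>0$ we construct $d$-regular graphs of growing girth, with nontrivial eigenvalues at most $2\sqrt{d-1}+\varepsilon$ in absolute value, whose quotients converge although the graphs do not converge locally-globally. For arbitrary bounded-degree graphings we show that quotients see exactly a canonical retract, the core. This answers a question of Kunszenti-Kov\'acs, Lov\'asz and Szegedy. As an application, edges also suffice for graphs of minimum degree at least three whose small subgraphs are nearly forests.
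\end{abstract}

\maketitle

\section{Introduction}

Much of the strength of dense graph limit theory comes from the agreement of several notions of convergence. Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV} proved that subgraph densities, quotients and microcanonical ground state energies all define the same topology.

For bounded-degree graphs these notions separate. Local sampling gives Benjamini--Schramm convergence \cite{BS}. Quotients, which record the colours at the ends of a single random edge, give partition convergence \cite{BR}. Coloured neighbourhoods give local-global convergence \cite{BR,HLSz}, and free energies of spin systems give right convergence \cite{BCKL,BCG}. Borgs, Chayes and Gamarnik \cite{BCG} showed that partition convergence does not imply Benjamini--Schramm convergence, and that right convergence does not imply partition convergence. They introduced large deviation (LD) convergence, which implies these three, and conjectured that it also implies local-global convergence.

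Recently Szegedy \cite{Sz} proved that the local-global topology is determined by coloured stars, and even by coloured cherries, that is, paths of length two. By the examples just mentioned, a cherry cannot be replaced by an edge in general. Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KKLS} asked what quotients do see in bounded-degree graphs.

Our main result (Theorem~\ref{thm:main}) is that most of the dense picture returns for Ramanujan graphs. Here a single edge determines the local-global limit. In fact one number for each weighted version of the maximum $k$-cut problem is enough. In the same way, the free energies of pair interactions determine the exponential growth rate of the number of colourings with any given neighbourhood statistics. In particular, the conjecture of \cite{BCG} holds for Ramanujan graphs, with right convergence in place of LD-convergence. The reason is that a graph whose least eigenvalue is as large as possible cannot imitate an extremal eigenfunction of the tree on edges without imitating it on stars.

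The spectral hypothesis cannot be relaxed. If the eigenvalues may exceed the Ramanujan bound by any fixed amount, then partition convergence no longer implies local-global convergence, even when the girth tends to infinity (Theorem~\ref{thm:sharp}).

The obstruction in these examples is that two neighbours of a vertex can be folded together without changing the quotients. Our last results show that this is the only obstruction. Two graphings have the same quotients exactly when, up to local-global equivalence, they retract onto a common weighted graphing, and there is a canonical smallest such retract (Theorem~\ref{thm:core}). We call it the core. Its closest predecessors are the cores of finite valued structures of Carbonnel, Romero and \v Zivn\'y \cite{CRZ}; see also \cite{RWZ}. We use cores to show that edges determine the local-global limit for a second class of graphs, which need not be regular (Theorem~\ref{thm:sparse}). Informally, our results are as follows.

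\begin{theorem*}
The coloured edge statistics of a bounded-degree graphing determine its core and nothing more. For non-bipartite Ramanujan graphs they determine the whole local-global limit, and so do the ground state energies alone. This fails as soon as the Ramanujan bound is exceeded.
\end{theorem*}

These are comparison theorems. We do not prove that any particular sequence of Ramanujan or random regular graphs converges, and we do not decide whether local-global convergence implies right convergence for Ramanujan graphs.

Section~\ref{sec:notions} recalls the notions of convergence and states the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} contains the examples, and Section~\ref{sec:core} develops cores.

\section{Local-global convergence, quotients and energies}\label{sec:notions}

Fix $d\geq3$ and put
\[
 q=d-1,\qquad \rho=2\sqrt q.
\]
The number $\rho$ is the norm of the adjacency operator of the $d$-regular tree $T_d$. All degrees are at most $d$, and graphs are simple unless called multigraphs. We write $A$ for adjacency operators, $N(x)$ for the set of neighbours of $x$, and $B_r(U)$ for the set of vertices within distance $r$ of $U$.

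As in \cite{Sz}, let $\calG_{d,k,r}$ be the finite set of types of rooted $k$-coloured graphs of radius at most $r$. For a finite graph $G=(V,E)$ and a colouring $c\colon V\to[k]$, let $\gamma_{r,G,c}(x)$ be the type of the coloured radius-$r$ ball around $x$. Its distribution for a uniformly random $x$ is $\tau_r(G,c)\in\calP(\calG_{d,k,r})$. Let $Q_{k,r}(G)$ be the set of these distributions as $c$ varies.

The \emph{quotient} of $G$ by $c$ consists of the numbers
\[
 \frac{|c^{-1}(i)|}{|V|},\qquad
 \frac{|\{(x,y): xy\in E,\ c(x)=i,\ c(y)=j\}|}{|V|}
 \qquad(i,j\in[k]).
\]
Let $\calE_k(G)$ be the set of all quotients with $k$ colours.

An \emph{interaction} of range $r$ is a function $\psi\colon\calG_{d,k,r}\to\R$. A \emph{pair interaction} is a symmetric function $J\colon[k]^2\to\R$. Their energies are
\[
 H_\psi(c)=\sum_{x\in V}\psi(\gamma_{r,G,c}(x)),\qquad
 H_J(c)=\sum_{xy\in E}J(c(x),c(y)).
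\]
In both cases we define the \emph{ground state energy} and the \emph{free energy} by
\[
 M(G,\cdot)=\frac1{|V|}\max_c H(c),\qquad
 F(G,\cdot)=\frac1{|V|}\log\sum_c e^{H(c)}.
\]
Clearly
\begin{equation}\label{eq:MF}
 M\leq F\leq M+\log k.
\end{equation}
On regular graphs, a term depending on the colour of one vertex can be absorbed into $J$.

\begin{definition}[Notions of convergence]
Let $G_n=(V_n,E_n)$ be graphs with $|V_n|\to\infty$. The sequence is
\begin{itemize}
 \item \emph{local-global convergent} if $Q_{k,r}(G_n)$ converges in Hausdorff distance for all $k,r$;
 \item \emph{partition convergent} if $\calE_k(G_n)$ converges in Hausdorff distance for all $k$;
 \item \emph{LD-convergent} if, for every $k$, the quotient by a uniformly random $k$-colouring satisfies a large deviation principle with speed $|V_n|$.
\end{itemize}
A sequence of $d$-regular graphs is \emph{right convergent} if $F(G_n,J)$ converges for every pair interaction $J$.
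\end{definition}

The last two definitions agree with those of \cite{BCG}. We consider the following conditions on a sequence of $d$-regular graphs.
\begin{enumerate}[label=(R\arabic*)]
 \item For every $r$, all but $o(|V_n|)$ of the radius-$r$ balls of $G_n$ are trees.
 \item The least eigenvalue of $G_n$ is at least $-\rho-o(1)$.
 \item The second largest eigenvalue of $G_n$ is bounded away from $d$.
\end{enumerate}
Suppose that $|V_n|\to\infty$ and that all eigenvalues of $G_n$ except the largest have absolute value at most $\rho+o(1)$. Then (R2) and (R3) hold for large $n$, and (R1) is a theorem of Ab\'ert, Glasner and Vir\'ag \cite[Theorem 4]{AGV}. Thus non-bipartite Ramanujan graphs satisfy all three conditions.

\begin{theorem}[Edge theorem]\label{thm:main}
Let $(G_n)$ be a sequence of $d$-regular graphs satisfying {\rm(R1)--(R3)}. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
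 \item $M(G_n,J)$ converges for every pair interaction $J$;
 \item $(G_n)$ is partition convergent;
 \item $(G_n)$ is local-global convergent.
\end{enumerate}
The following are also equivalent, and they imply {\rm(a)--(c)}:
\begin{enumerate}[label=(\alph*),start=4]
 \item $(G_n)$ is right convergent;
 \item $(G_n)$ is LD-convergent;
 \item for all $k,r$, the distribution $\tau_r(G_n,c)$ of a uniformly random $k$-colouring $c$ satisfies a large deviation principle with speed $|V_n|$.
\end{enumerate}
\end{theorem}

Bipartite graphs must be excluded, since $M(G,J)=\frac d2\max J$ for every bipartite $d$-regular graph.

\section{Proof of the edge theorem}\label{sec:proof}

In \cite{Sz}, each vertex is coloured by a proposed model of its neighbourhood, and stars are used to test the models. We use the same device. The difficulty is that an edge cannot detect that two neighbours of a vertex claim the same position in its model.

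We first construct a pair interaction that penalizes this event. We then use it to replace every interaction by a pair interaction. Finally, expansion allows us to recover statistics from energies. Throughout the section $(G_n)$ satisfies (R1)--(R3), and we write $V=V_n$.

\subsection{Forcing ports}

Let $\Omega$ be a finite set and let $p\colon\Omega^2\to[d]$. Given $\omega\colon V\to\Omega$, we call $p(\omega_x,\omega_y)$ the \emph{port} of $x$ leading to its neighbour $y$. A vertex is \emph{good} if its $d$ neighbours use $d$ different ports. Let $\Bad(\omega)$ be the set of the remaining vertices.

\begin{lemma}\label{lem:ports}
For every $\varepsilon>0$ there are a finite set $\Omega$, a map $p\colon\Omega^2\to[d]$ and a pair interaction $P$ on $\Omega$ such that, for all large $n$,
\begin{enumerate}[label=(\roman*)]
 \item every $\omega\colon V\to\Omega$ satisfies $|\Bad(\omega)|\leq H_P(\omega)+\varepsilon|V|$;
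 \item some $\omega\colon V\to\Omega$ satisfies $H_P(\omega)\leq\varepsilon|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a radial test function of Alon--Boppana type. For $x\in T_d$, consider the function with value
\[
 (-1)^jq^{-j/2}\max(R-j,0)
\]
at distance $j$ from $x$. Its squared norm is at least $R^3/3$. Its image under $A+\rho$ is supported at distances $0$ and $R$, and has squared norm $O_d(R^2)$. Let $w_x$ be its normalization. By radial symmetry $Aw_x=\sum_{y\in N(x)}w_y$. Hence, given $\eta>0$, we can choose $R$ so that
\begin{equation}\label{eq:wave}
 \Bigl\|\rho w_x+\sum_{y\in N(x)}w_y\Bigr\|\leq\eta.
\end{equation}
Let $\varphi$ be the common value of $\langle w_y,w_z\rangle$ for $y,z$ at distance two. By \eqref{eq:wave},
\[
 d^2-d(d-1)(1-\varphi)=\Bigl\|\sum_{y\in N(x)}w_y\Bigr\|^2\leq(\rho+\eta)^2.
\]
Since $d^2-\rho^2=(d-2)^2\geq d(d-1)/6$, we have $1-\varphi\geq1/8$ for all small $\eta$. Fix such an $\eta$ with $\eta\leq1/4$ and $32d\eta<\varepsilon$.

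Let $L=d^{2R+1}+1$. Take a vertex $x\in T_d$, an ordering $y_1,\ldots,y_d$ of its neighbours, and an injection $B_R(x)\to[L]$. The injection turns $(w_x,w_{y_1},\ldots,w_{y_d})$ into a tuple $a=(a_0,a_1,\ldots,a_d)$ of unit vectors in $\R^L$. Let $\Omega$ be the finite set of all tuples obtained in this way.

Call a pair $a,b\in\Omega$ \emph{legal} if $b_0\in\{a_1,\ldots,a_d\}$ and $a_0\in\{b_1,\ldots,b_d\}$. For a legal pair, let $p(a,b)$ be the index $i\geq1$ with $b_0=a_i$. It is unique because $\varphi<1$. For other pairs put $p(a,b)=1$. Define
\[
 P(a,b)=2\cdot1_{\{a,b\text{ illegal}\}}+64d\Bigl(\langle a_0,b_0\rangle+\frac\rho d\Bigr).
\]
For a colouring $\omega$, let $f(x)\in\R^L$ be the zeroth vector of $\omega_x$. Then
\begin{equation}\label{eq:HP}
 H_P(\omega)=2\,|\{\text{illegal edges}\}|+32d\,\langle f,(A+\rho)f\rangle.
\end{equation}

To prove (i), let $x$ be a bad vertex all of whose edges are legal, and put $a=\omega_x$. Suppose that port $i$ is used by $1+n_i$ neighbours. The integers $n_i$ have sum zero and do not all vanish, so
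\[
 \Bigl\|\sum_{i=1}^d n_ia_i\Bigr\|^2=(1-\varphi)\sum_{i=1}^d n_i^2\geq\frac14.
\]
Together with \eqref{eq:wave}, this gives $\|((A+\rho)f)(x)\|\geq1/2-\eta\geq1/4$. By (R2), the spectrum of $A+\rho$ lies in $[-o(1),2d]$. Thus the number of such vertices is at most
\[
 16\|(A+\rho)f\|^2\leq32d\,\langle f,(A+\rho)f\rangle+o(|V|),
\]
uniformly in $\omega$. Every other bad vertex is an endpoint of an illegal edge. Now (i) follows from \eqref{eq:HP}.

To prove (ii), choose greedily a map $V\to[L]$ that is injective on every radius-$R$ ball. If $B_R(x)$ is a tree, this map and any ordering of $N(x)$ define a tuple $\omega_x\in\Omega$. Colour the other vertices arbitrarily. Whenever $B_{R+1}(x)$ is a tree, all edges at $x$ are legal and $\|((A+\rho)f)(x)\|\leq\eta$. By (R1) and \eqref{eq:HP}, we get $H_P(\omega)\leq(32d\eta+o(1))|V|$.
\end{proof}

\subsection{Replacing interactions by pair interactions}

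The set $\Omega$ is large, and its entropy would distort free energies. We remove this effect by letting many copies of a spin system share a single colouring $\omega$.

\begin{lemma}\label{lem:simulation}
For all $k,r\geq1$ there is a number $N$ with the following property. For every interaction $\psi\colon\calG_{d,k,r}\to\R$ and every $0<\varepsilon\leq1$, there are an integer $t\geq1$ and a pair interaction $J$ with at most $(eN)^t$ colours such that, for all large $n$,
\[
 \Bigl|\frac1tF(G_n,J)-F(G_n,\psi)\Bigr|\leq5\varepsilon.
\]
\end{lemma}

\begin{proof}
For a colouring $c$ and adjacent vertices $x,y$, define the \emph{messages}
\[
 m^0_{y\to x}=c(y),\qquad
 m^j_{y\to x}=\bigl(c(y),\{m^{j-1}_{z\to y}: z\in N(y)\setminus\{x\}\}\bigr),
\]
where the outer braces denote a multiset. A message of depth $j$ is thus a type of a coloured $q$-ary tree of depth $j$.

A \emph{record} $s$ consists of a colour $c(s)\in[k]$ and a message $\mathrm{in}^j_i(s)$ of depth $j$ for each $i\in[d]$ and $0\leq j<r$. Let $\calR$ be the set of records and let $N=|\calR|$. Put
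\[
 \mathrm{out}^0_i(s)=c(s),\qquad
 \mathrm{out}^j_i(s)=\bigl(c(s),\{\mathrm{in}^{j-1}_{i'}(s): i'\neq i\}\bigr).
\]
The colour $c(s)$ and the messages $\mathrm{in}^{r-1}_i(s)$ describe a coloured radius-$r$ ball of $T_d$. Write $\psi(s)$ for the value of $\psi$ on this ball.

Let $Z$ be the sum $\sum_c e^{H_\psi(c)}$, modified by evaluating $\psi$ on the balls of the coloured universal cover of $G_n$. By (R1),
\begin{equation}\label{eq:Z}
 \log Z=|V|\,F(G_n,\psi)+o(|V|).
\end{equation}

For the moment let $\Omega$, $p$ and $\omega$ be arbitrary. Given records $(s_x)_{x\in V}$, consider an edge $xy$ with ports $i=p(\omega_x,\omega_y)$ and $i'=p(\omega_y,\omega_x)$. Call it \emph{consistent} if, for all $j<r$,
\[
 \mathrm{in}^j_i(s_x)=\mathrm{out}^j_{i'}(s_y)
 \quad\text{and}\quad
 \mathrm{in}^j_{i'}(s_y)=\mathrm{out}^j_i(s_x).
\]
For $\Lambda>0$ define
\[
 Z_\omega=\sum_{s\in\calR^V}\exp\Bigl(\sum_{x\in V}\psi(s_x)-\Lambda\,|\{\text{inconsistent edges}\}|\Bigr).
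\]
We compare $Z_\omega$ with $Z$. A colouring $c$ gives each good vertex $x$ a \emph{true record}. Its colour is $c(x)$, and it has the messages $m^j_{y\to x}$ at the port leading to $y$. Give each bad vertex $x$ any record of colour $c(x)$. All edges between good vertices are then consistent, and therefore
\begin{equation}\label{eq:lower}
 Z_\omega\geq Z\exp\bigl(-(2\|\psi\|_\infty+d\Lambda)|\Bad(\omega)|\bigr).
\end{equation}

Conversely, let $s\in\calR^V$, put $c(x)=c(s_x)$, and let $I$ be the set of inconsistent edges. Suppose that $B_r(x)$ contains no bad vertex and no endpoint of an edge in $I$. Induction on $j$ shows that the incoming messages of depth $j$ are the true ones at all vertices of $B_{r-j}(x)$. Hence $s_x$ is the true record of $x$. So $c$ and $I$ determine $s$ outside a fixed set of at most $d^{r+1}(|\Bad(\omega)|+2|I|)$ vertices. Put $B=(Ne^{2\|\psi\|_\infty})^{d^{r+1}}$. Summing over $c$ and $I$ gives
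\begin{equation}\label{eq:upper}
 Z_\omega\leq Z\,B^{|\Bad(\omega)|}\bigl(1+e^{-\Lambda}B^2\bigr)^{d|V|/2}.
\end{equation}
Choose $\Lambda$ so that the last factor is at most $e^{\varepsilon|V|}$. By \eqref{eq:lower} and \eqref{eq:upper},
\begin{equation}\label{eq:compare}
 |\log Z_\omega-\log Z|\leq C\,|\Bad(\omega)|+\varepsilon|V|,
\end{equation}
where the constant $C>0$ does not depend on $\Omega$, $p$, $\omega$ or $n$.

Now take $\Omega$, $p$ and $P$ from Lemma~\ref{lem:ports}, applied with $\varepsilon/C$, and choose $t\geq\varepsilon^{-1}\log|\Omega|$. Let $J$ be the pair interaction on $\Omega\times\calR^t$ whose energy is $-tCH_P(\omega)$ plus the sum, over the $t$ coordinates, of the exponents in the definition of $Z_\omega$. Then
\[
 e^{|V|F(G_n,J)}=\sum_{\omega\in\Omega^V}\bigl(e^{-CH_P(\omega)}Z_\omega\bigr)^t.
\]
By \eqref{eq:compare} and Lemma~\ref{lem:ports}(i), each bracket is at most $Ze^{2\varepsilon|V|}$. The colouring in Lemma~\ref{lem:ports}(ii) has at most $2\varepsilon|V|/C$ bad vertices, so its bracket is at least $Ze^{-4\varepsilon|V|}$. There are at most $e^{t\varepsilon|V|}$ terms. The required estimate follows from \eqref{eq:Z}, and the number of colours is $|\Omega|N^t\leq(eN)^t$.
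\end{proof}

\subsection{From energies to statistics}

Energies are linear functions of neighbourhood statistics. In an expander, local averaging also gives access to nonlinear functions.

\begin{lemma}\label{lem:averaging}
Let $\Phi\colon\calP(\calG_{d,k,r})\to\R$ be continuous and let $\varepsilon>0$. There is an interaction $\psi$ with $k$ colours such that, for all large $n$ and all $c\colon V\to[k]$,
\[
 \bigl|H_\psi(c)/|V|-\Phi(\tau_r(G_n,c))\bigr|\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\Phi$ is Lipschitz. Let $\tau^x$ be the distribution of $\gamma_{r,G_n,c}(y)$, where $y$ is the endpoint of the lazy random walk of length $m$ from $x$. It is determined by the coloured ball of radius $m+r$ around $x$, so $x\mapsto\Phi(\tau^x)$ defines an interaction $\psi$.

By (R3), the nontrivial eigenvalues of the lazy walk lie in $[0,\theta]$ for a fixed $\theta<1$. Applying this to the indicator function of each ball type gives
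\[
 \frac1{|V|}\sum_{x\in V}d_{\TV}\bigl(\tau^x,\tau_r(G_n,c)\bigr)\leq|\calG_{d,k,r}|\,\theta^m.
\]
It remains to take $m$ large.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient is a linear function of $\tau_1(G,c)$, and $H_J(c)/|V|$ is a linear function of the quotient. This gives (c)$\Rightarrow$(b)$\Rightarrow$(a). With the contraction principle and Varadhan's lemma, it also gives (f)$\Rightarrow$(e)$\Rightarrow$(d). By \eqref{eq:MF}, $F(G,\beta J)/\beta\to M(G,J)$ uniformly in $G$ as $\beta\to\infty$, so (d)$\Rightarrow$(a).

Assume (a), and let $\psi$ be an interaction. Apply Lemma~\ref{lem:simulation} to $\beta\psi$ with $\varepsilon=1$. Using \eqref{eq:MF} twice, we obtain $J$ and $t$ such that, for large $n$,
\[
 \Bigl|\frac{M(G_n,J)}{t\beta}-M(G_n,\psi)\Bigr|\leq\frac{5+\log(eN)+\log k}\beta.
\]
Since $N$ does not depend on $\beta$, the sequence $M(G_n,\psi)$ converges. By Lemma~\ref{lem:averaging}, the maximum of any continuous function over $Q_{k,r}(G_n)$ converges. In particular, the functions $\tau\mapsto d_{\TV}(\tau,Q_{k,r}(G_n))$ converge pointwise. They are $1$-Lipschitz on a compact set, so they converge uniformly. This is Hausdorff convergence of $Q_{k,r}(G_n)$, and (c) follows.

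Assume (d). By Lemma~\ref{lem:simulation}, $F(G_n,\psi)$ converges for every interaction $\psi$. By Lemma~\ref{lem:averaging},
\[
 \frac1{|V|}\log\E_c\,e^{|V|\Phi(\tau_r(G_n,c))}
\]
converges for every continuous $\Phi$, where $c$ is a uniformly random colouring. On a compact metric space, convergence of all these quantities implies a large deviation principle, by Bryc's theorem \cite[Theorem 4.4.2]{DZ}. This proves (f).
\end{proof}

In all three lemmas, ``for all large $n$'' is only a condition on the density of short cycles and on two eigenvalues. Random $d$-regular graphs satisfy it with high probability, by Friedman's theorem \cite{Fr}. The same proof therefore applies to convergence in probability to deterministic limits. Thus, for random regular graphs, the local-global convergence conjectured in \cite{HLSz} is equivalent to convergence of ground state energies of pair interactions, and the LD-convergence conjectured in \cite{BCG} is equivalent to right convergence.

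\section{Sharpness of the Ramanujan bound}\label{sec:sharp}

The following theorem shows that the implication (b)$\Rightarrow$(c) fails if $\rho$ is replaced in (R2) by any larger number.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is a sequence of $d$-regular graphs with girth tending to infinity, and with all eigenvalues except the largest at most $\rho+\varepsilon$ in absolute value, that is partition convergent but not local-global convergent.
\end{theorem}

We repeatedly unfold the double edges of a multigraph and fold them up again. This makes the sets of quotients increase, so they converge. Unfolding alternately in two different ways creates and destroys an eigenvalue just above $\rho$, and stars detect this eigenvalue.

\subsection{Lifts and localization}

Let $W$ be a loopless multigraph with an orientation of its edges, in which parallel edges are oriented in the same way. Permutations $\alpha_e$ of a finite set define a \emph{lift} of $W$, in which an edge $e=(x,y)$ is replaced by the edges joining $(x,i)$ to $(y,\alpha_ei)$. A function on the lift is \emph{new} if it has sum zero on every fibre. The spectrum of the lift consists of the spectrum of $W$ and the \emph{new eigenvalues}, which belong to new eigenfunctions.

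Let $W$ be finite, connected and $d$-regular. Choose independent uniform permutations $\beta_e$ of $[m]$, one for each edge of $W$, and let $m\to\infty$. We use two known facts.
\begin{enumerate}[label=(L\arabic*)]
 \item Let $Y$ be a fixed lift of $W$, possibly $W$ itself. Lift $Y$ by using $\beta_e$ on all edges over $e$. With probability tending to one, the new eigenvalues of this lift of $Y$ have absolute value at most $\rho+o(1)$.
 \item For every $g$, the lift of $W$ defined by the $\beta_e$ has girth greater than $g$ with probability bounded away from zero.
\end{enumerate}
Fact (L1) is the theorem of Bordenave and Collins \cite[Theorem 1]{BC} on sums of random permutation matrices with matrix coefficients. Here their limiting operator is the adjacency operator of a $d$-regular forest, which has norm $\rho$. Fact (L2) follows from the Poisson limit law for short cycles in random lifts \cite{GJR}.

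We also need a version of the usual IMS localization argument. Let $D$ be a set of vertices of a multigraph and let $R\geq2$. Let $\vartheta(x)$ be $0$ if $\dist(x,D)\leq1$, be $\pi/2$ if $\dist(x,D)\geq R$, and be linear in the distance in between. Put $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$.

\begin{lemma}\label{lem:local}
If $f\in\ell^2$ is nonzero and $Af=\lambda f$, then one of the functions $g=\chi_1f$ and $g=\chi_2f$ satisfies
\[
 \|g\|\geq\|f\|/\sqrt2,\qquad \|(A-\lambda)g\|\leq\frac{5d}R\|g\|.
\]
\end{lemma}

\begin{proof}
Since $\chi_1^2+\chi_2^2=1$, one of them satisfies the first inequality. Along an edge $\chi_i$ changes by at most $\pi/(2R-2)$. Hence
\[
 \|(A-\lambda)\chi_if\|=\|(A\chi_i-\chi_iA)f\|\leq\frac{\pi d}{2R-2}\|f\|,
\]
which gives the second inequality.
\end{proof}

\subsection{A tree with double edges}

\begin{lemma}\label{lem:gadget}
For every $\varepsilon>0$ there is a $d$-regular multigraph $\Gamma$, obtained from an infinite tree by doubling finitely many edges, such that
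\[
 \rho<\|A_\Gamma\|<\rho+\varepsilon.
\]
The number $\|A_\Gamma\|$ is an isolated point of $\spec A_\Gamma$.
\end{lemma}

\begin{proof}
Choose $R\geq2$ with $5d/R<\varepsilon$. Working level by level, build a $d$-regular multigraph from a tree by doubling edges, so that the double edges have pairwise distances greater than $2R$ and every vertex is within bounded distance of one.

We claim that its norm exceeds $\rho$. This is a case of \cite[Theorem 3]{AGV}, and here is a direct proof. Otherwise there is a positive function $h$ with $Ah\leq\rho h$; see \cite[Lemma 7.2]{Wo}. For a directed edge $e=(x,y)$ put $\theta_e=h(y)/h(x)$, and let $\theta=\inf_e\theta_e\geq1/\rho$. The inequality at $y$ reads
\[
 \frac1{\theta_e}+\sum_{e'}\theta_{e'}\leq2\sqrt q,
\]
where $e'$ runs over the $q$ non-backtracking successors of $e$. Take a sequence of edges with $\theta_e\to\theta$. We find that $\theta=q^{-1/2}$, and that $\theta_{e'}\to\theta$ for the successors as well. From every directed edge, a non-backtracking walk of bounded length crosses one copy of a double edge and returns along the other. The product of these two ratios is $1$, but it tends to $1/q$. This contradiction proves the claim.

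Some finite ball therefore has norm greater than $\rho$. Attach trees to this ball to obtain a $d$-regular multigraph $\Gamma$. The operator $A_\Gamma$ is a finite-rank perturbation of the adjacency operator of a subtree of $T_d$. Hence its essential spectrum lies in $[-\rho,\rho]$, and $\|A_\Gamma\|$ is an isolated eigenvalue.

Apply Lemma~\ref{lem:local} to its eigenfunction, with $D$ the set of endpoints of double edges. Each component of the subgraph induced on the support of $g$ contains at most one double edge. Such a component has norm at most $\rho$. This is clear for a tree. If there is one double edge, the function equal to $q^{-j/2}$ at distance $j$ from it satisfies $Ah\leq\rho h$, because $2+(d-2)/\sqrt q\leq2\sqrt q$. Thus $\|A_\Gamma\|\leq\rho+5d/R$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\rho+\varepsilon<d$. Take $\Gamma$ from Lemma~\ref{lem:gadget}, and put $\Sigma=\spec A_\Gamma\cup[-\rho,\rho]$.

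\emph{A twisted eigenvalue.} Let $\lambda(t)$ be the norm of the operator obtained from $A_\Gamma$ by giving each double edge weight $t$ instead of $2$. For $t<2$ close to $2$ we have $\lambda(t)>\rho$. Then $\lambda(t)$ is an eigenvalue with a positive eigenfunction, and so $\lambda(t)<\lambda(2)$. Since $\lambda$ is continuous and $\lambda(2)$ is isolated in $\Sigma$, we can choose an integer $\ell$ with
\[
 \lambda_*:=\lambda(2\cos(\pi/\ell))\notin\Sigma.
\]
Let $\Gamma_\ell$ be the $\ell$-fold lift of $\Gamma$ with a cyclic shift on one copy of each double edge and the identity on all other edges. On a Fourier mode of the fibre, the double edges have weights $1+e^{\pm2\pi i/\ell}$. The underlying graph is a tree, so conjugation by a diagonal unitary replaces these weights by their absolute value $2\cos(\pi/\ell)$. Hence $\lambda_*\in\spec A_{\Gamma_\ell}$.

Choose $\eta>0$ with
\[
 \dist(\lambda_*,\Sigma\cup\{d\})\geq4\eta,\qquad \|A_\Gamma\|+2\eta<\rho+\varepsilon.
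\]
Let $D$ be a finite connected set of vertices of $\Gamma$ containing all double edges. Choose $R\geq5d/\eta$ so large that some real function $u\neq0$ on $\Gamma_\ell$, supported over $B_{R-1}(D)$, satisfies
\begin{equation}\label{eq:u}
 \|(A-\lambda_*)u\|\leq\eta\|u\|.
\end{equation}

\emph{Templates.} A \emph{template} is a finite loopless $d$-regular multigraph $W$ with a marked set $D_W$, with two properties. First, the marked subgraph induced on $B_R(D_W)$ is a disjoint union of copies of $B_R(D)\subseteq\Gamma$. Second, all eigenvalues of $W$ except the largest are within $2\eta$ of $\Sigma$.

To construct a first template $W_0$, take a $d$-regular graph $G_*$ of very large girth and size whose nontrivial eigenvalues are at most $\rho+\eta/2$ in absolute value. It exists by (L1) and (L2), applied to $K_{d+1}$. Let $b$ be the number of edges leaving $D$ in $\Gamma$. Delete $b$ far-apart edges from $G_*$, and use their $2b$ endpoints to attach two copies of $D$. The first property then holds.

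Let $f$ be an eigenfunction of $W_0$ with sum zero and eigenvalue $\lambda$, and apply Lemma~\ref{lem:local}. If $g=\chi_1f$, then $\lambda$ is within $\eta$ of $\spec A_\Gamma$. If $g=\chi_2f$, then $\langle g,Ag\rangle$ can be computed in $G_*$. Moreover
\[
 |\langle g,1\rangle|=|\langle(1-\chi_2)f,1\rangle|\leq|B_R(D_{W_0})|^{1/2}\|f\|.
\]
If $G_*$ is large enough, it follows that $|\langle g,Ag\rangle|\leq(\rho+\eta)\|g\|^2$, so $|\lambda|\leq\rho+2\eta$. Thus $W_0$ is a template.

\emph{Tame lifts.} Call a lift $Y$ of a template $W$ \emph{tame} if
\[
 |\langle g,Ag\rangle|\leq(\rho+\eta)\|g\|^2
\]
for every new function $g$ that vanishes over $D_W$. Tameness does not depend on the permutations on edges inside $D_W$. It is also preserved by passing to a lift of $Y$ whose new eigenvalues over $Y$ are at most $\rho+\eta$ in absolute value. To see this, split $g$ into its average on the fibres over $Y$ and the remainder.

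Let $f$ be a new eigenfunction of a tame lift, with eigenvalue $\lambda$. The cutoff functions are constant on fibres, so $\chi_2f$ is new. By Lemma~\ref{lem:local}, either $|\lambda|\leq\rho+2\eta$, or $\|(A-\lambda)g\|\leq\eta\|g\|$ for some $g\neq0$ supported over $B_{R-1}(D_W)$. This has two consequences.
\begin{enumerate}[label=(T\arabic*)]
 \item All nontrivial eigenvalues of a tame lift have absolute value at most $\|A_\Gamma\|+2\eta$. Indeed, a finite lift of $B_R(D)$ has the same norm as $B_R(D)$.
 \item If the two copies of each marked double edge carry the same permutation, then a tame lift is again a template. Indeed, over $B_R(D_W)$ it is a disjoint union of copies of $B_R(D)$.
\end{enumerate}

\emph{The sequence.} Suppose that a template $W_n$ has been constructed as a lift of $W_0$. If $n$ is even, put $Y=W_n$. If $n$ is odd, use (L1) to choose a tame lift of $W_n$ whose degree is divisible by $\ell$. Redefine its permutations inside each copy of $D$ to be those of a disjoint union of copies of $\Gamma_\ell$, and call the result $Y$.

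In both cases, use (L1) and (L2) to choose a lift $G_n$ of $Y$ with girth at least $n+3$ and with new eigenvalues at most $\rho+\eta$ in absolute value. Then $G_n$ is a tame lift of $W_n$, and (T1) gives the required spectral bound.

Let $\alpha_e$ be the permutations defining $G_n$ as a lift of $W_n$. By (L1), there are an even $m$ and permutations $\beta_e$ of $[m]$ such that the products $\alpha_e\times\beta_e$ define a tame lift of $W_n$. For each marked double edge $\{e,e'\}$, replace the permutations on both copies by
\[
 (i,j)\longmapsto
 \begin{cases}
 (\alpha_ei,j)&\text{if $j$ is even},\\
 (\alpha_{e'}i,j)&\text{if $j$ is odd}.
 \end{cases}
\]
By (T2), the result is a template. We take it as $W_{n+1}$.

Forgetting $j$ is a homomorphism $W_{n+1}\to G_n$ under which every vertex and every edge has exactly $m$ preimages. Pulling a colouring back along $G_{n+1}\to W_{n+1}\to G_n$ therefore preserves its quotient. Thus $\calE_k(G_n)\subseteq\calE_k(G_{n+1})$. An increasing sequence of subsets of a compact set converges in Hausdorff distance, so $(G_n)$ is partition convergent.

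Finally, consider functions $f$ with values in the finite range of $u$, and the range-one interaction with energy
\[
 H_\psi(f)=2\eta^2\|f\|^2-\|(A-\lambda_*)f\|^2.
\]
For even $n$, the spectrum of $G_n$ is at distance at least $2\eta$ from $\lambda_*$, so $M(G_n,\psi)\leq0$. For odd $n$, the part of $Y$ over $B_R(D_{W_n})$ is a disjoint union of copies of the corresponding part of $\Gamma_\ell$. Place $u$ on each copy and pull back to $G_n$. The resulting function has $\|f\|^2=\kappa|V(G_n)|$, where $\kappa=2\|u\|^2/(\ell|V(W_0)|)$. By \eqref{eq:u}, $M(G_n,\psi)\geq\eta^2\kappa$. Hence $M(G_n,\psi)$ does not converge, and $(G_n)$ is not local-global convergent.
\end{proof}

\section{The core of a graphing}\label{sec:core}

We now drop regularity and all spectral assumptions. We use two results on graphings of degree at most $d$. First, every sequence has a subsequence converging locally-globally to a graphing \cite{HLSz}. Second, two graphings with the same coloured star statistics are local-global equivalent \cite{Sz}.

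\subsection{Foldings and retracts}

A \emph{weighted graphing} $W=(X,\nu,K)$ is a standard Borel probability space with a Borel family of measures $K_x$ on $X$. We require that $K_x$ has mass at most $d$, that it is supported on at most $d$ points, and that the \emph{edge measure}
\[
 \mu(dx,dy)=\nu(dx)K_x(dy)
\]
is symmetric. We call $W$ \emph{integral} if all weights $K_x(\{y\})$ are integers. A graphing is the special case where $K_x$ is the counting measure on $N(x)$.

We discard null sets without comment. By symmetry of $\mu$, the supports of the $K_x$ form a Borel graph of bounded degree, possibly with loops. By \cite{KST}, there is a finite Borel colouring that is injective on each of its radius-one balls.

For a Borel colouring $c\colon X\to[k]$, the quotient is $(c_*\nu,(c\times c)_*\mu)$, and the star statistic is the law of $(c(x),c_*K_x)$. Let $\calE_k(W)$ and $\calS_k(W)$ be the closures of the sets of quotients and of star statistics. Two weighted graphings are \emph{edge equivalent} if all their sets $\calE_k$ agree, and \emph{star equivalent} if all their sets $\calS_k$ agree. Star equivalence implies edge equivalence, and for graphings it is the same as local-global equivalence.

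\begin{definition}[Foldings and retracts]
A \emph{morphism} $\phi\colon Y\to W$ is a Borel map carrying the vertex and edge measures of $Y$ to those of $W$. It is a \emph{folding} if $\phi_*K_y=K_{\phi(y)}$ almost everywhere. A folding is a \emph{covering} if it is injective on the support of almost every $K_y$.

We call $W$ a \emph{retract} of a graphing $G$ if there are morphisms
\[
 W'\xrightarrow{\ \sigma\ }G\xrightarrow{\ \pi\ }W
\]
such that $W'$ is star equivalent to $W$, the map $\pi$ is a folding, and $\pi\circ\sigma$ is a covering.
\end{definition}

One may think of $\sigma$ as a random section of $\pi$. For example, two vertices with the same neighbours can be folded into one, and the section chooses one of the two at random.

A morphism $\phi\colon Y\to W$ gives $\calE_k(W)\subseteq\calE_k(Y)$, and a folding gives $\calS_k(W)\subseteq\calS_k(Y)$. In particular, a graphing is edge equivalent to each of its retracts. Every morphism satisfies
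\begin{equation}\label{eq:conditional}
 \E\bigl[K_y(\phi^{-1}B)\bigm|\phi(y)\bigr]=K_{\phi(y)}(B)
\end{equation}
for all Borel sets $B$.

\begin{theorem}[Core theorem]\label{thm:core}
For every graphing $G$ there is an integral weighted graphing $\core(G)$, edge equivalent to $G$, with the following properties.
\begin{enumerate}[label=(\roman*)]
 \item If $H$ is integral and edge equivalent to $G$, then $\calS_k(\core(G))\subseteq\calS_k(H)$ for all $k$. Thus the core is unique up to star equivalence.
 \item Every graphing that is edge equivalent to $G$ is local-global equivalent to a graphing having $\core(G)$ as a retract.
\end{enumerate}
Consequently, the following are equivalent for graphings $G$ and $H$:
\begin{enumerate}[label=(\alph*)]
 \item $G$ and $H$ are edge equivalent;
 \item $\core(G)$ and $\core(H)$ are star equivalent;
 \item $G$ and $H$ are local-global equivalent to graphings with a common retract.
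\end{enumerate}
\end{theorem}

By compactness, a bounded-degree sequence is therefore partition convergent if and only if all its local-global limit points have star equivalent cores.

\subsection{Construction of the core}

The first lemma turns an inclusion of quotient sets into a morphism. Its proof is a variant of the limit construction in \cite{HLSz}.

\begin{lemma}\label{lem:realization}
Let $H$ be an integral weighted graphing, and let $W$ be a weighted graphing with $\calE_k(W)\subseteq\calE_k(H)$ for all $k$. Then there are an integral weighted graphing $H'$, star equivalent to $H$, and a morphism $H'\to W$. If $H$ is a graphing, then so is $H'$.
\end{lemma}

\begin{proof}
Write $H=(X,\nu,K)$ and $C=\{0,1\}^{\N}$. Regard the vertex space of $W$ as a Borel subset of $C$. By hypothesis there are Borel maps $a_n\colon X\to C$ that carry the vertex and edge measures of $H$ to measures converging weakly to those of $W$.

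Choose countably many colourings of $H$ whose star statistics are dense in every $\calS_k(H)$. Include a colouring that is injective on radius-one balls. Encode them in a Borel map $b\colon X\to C$, so that each depends on finitely many coordinates.

Let $\mathcal T$ be the space of isomorphism classes of rooted trees with labels in $C^2$ and with at most $d$ children per vertex. It is compact, metrizable and totally disconnected, being the inverse limit of the finite sets obtained by truncating the depth and the labels. For $t\in\mathcal T$, let $K'_t$ be the sum of the unit masses at the subtrees of the children of the root. For clopen $B$, the function $t\mapsto K'_t(B)$ is continuous.

Let $t_n(x)\in\mathcal T$ be the tree of all walks from $x$, where a step from $y$ to $z$ is repeated $K_y(\{z\})$ times. Label each walk by the value of $(a_n,b)$ at its endpoint. Then $(t_n)_*K_x=K'_{t_n(x)}$. Pass to a subsequence along which $(t_n)_*\nu$ converges weakly to a measure $\nu'$, and put $H'=(\mathcal T,\nu',K')$. The edge measure of $H'$ is the weak limit of $(t_n\times t_n)_*\mu$, so it is symmetric. The first label of the root defines a morphism $H'\to W$.

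The star statistic of a continuous colouring $c$ of $H'$ is the limit of those of the colourings $c\circ t_n$ of $H$. Continuous colourings approximate all Borel colourings in measure. Changing a colouring on a set of measure $\delta$ changes the stars on a set of measure at most $(d+1)\delta$. Hence $\calS_k(H')\subseteq\calS_k(H)$. The colourings encoded by $b$ give the reverse inclusion.

If $H$ is a graphing, the locally injective colouring shows that almost every $K'_t$ consists of unit masses at distinct points other than $t$. Thus $H'$ is a graphing.
\end{proof}

The next lemma is an energy increment argument, as in proofs of regularity lemmas.

\begin{lemma}\label{lem:saturation}
For every graphing $G$ there is a weighted graphing $W$, edge equivalent to $G$, such that every morphism $Y\to W$ with $Y$ edge equivalent to $G$ is a folding.
\end{lemma}

\begin{proof}
For a morphism $\phi$ defined on $Y$ and a Borel set $B$ in its target, put
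\[
 I(\phi,B)=\int K_y(\phi^{-1}B)^2\,d\nu_Y(y)\leq d^2.
\]
By \eqref{eq:conditional} and Jensen's inequality, precomposing $\phi$ with a morphism does not decrease $I$.

We construct graphings $G^0=G,G^1,G^2,\ldots$, all star equivalent to $G$, and morphisms $\phi_n\colon G^{n+1}\to G^n$. On each $G^n$ fix a countable generating algebra containing the pullback of the previous one. Identify sets with their pullbacks. At step $n$ we treat one set $B_n$ of the current algebra, in such a way that every set in every algebra is treated infinitely often.

Let $s_n$ be the supremum of $I(\phi,B_n)$ over all morphisms $\phi\colon Y\to G^n$ with $Y$ edge equivalent to $G$. Choose $\phi_n$ with
\[
 I(\phi_n,B_n)\geq s_n-2^{-n}.
\]
By Lemma~\ref{lem:realization} and the monotonicity of $I$, its domain $G^{n+1}$ can be taken to be a graphing that is star equivalent to $G$.

Let $W$ be the inverse limit of the vertex spaces, with the inverse limits $\nu$ and $\mu$ of the vertex and edge measures. The first marginal of $\mu$ is at most $d\nu$, so $\mu$ disintegrates into measures $K_w$ of mass at most $d$. For almost every $w=(w_n)$, the measure $K_w$ is carried by the points $w'$ with $w'_n\in N(w_n)$ for all $n$. There are at most $d$ such points, because $d+1$ distinct points are already distinct at some finite level. So $W$ is a weighted graphing. It has a morphism to $G$, and each of its colourings is approximated by colourings of the $G^n$. Hence it is edge equivalent to $G$.

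Let $\phi\colon Y\to W$ be a morphism with $Y$ edge equivalent to $G$, and let $B$ belong to one of the algebras. Whenever $B_n=B$, we have
\[
 I(\phi,B)\leq s_n\leq I(\phi_n,B)+2^{-n}\leq I(\mathrm{id}_W,B)+2^{-n}.
\]
Thus $K_y(\phi^{-1}B)$ has the same second moment as its conditional expectation $K_{\phi(y)}(B)$, and the two are equal almost everywhere. These sets $B$ form a countable generating algebra, so $\phi$ is a folding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $W=\core(G)$ be given by Lemma~\ref{lem:saturation}. Let $H$ be integral and edge equivalent to $G$. Lemma~\ref{lem:realization} gives $H'$, star equivalent to $H$, and a morphism $\pi\colon H'\to W$. By Lemma~\ref{lem:saturation}, $\pi$ is a folding. This shows that $W$ is integral and proves (i).

If $H$ is a graphing, then $H'$ is a graphing that is local-global equivalent to $H$. Apply Lemma~\ref{lem:realization} in the other direction to get $W'$, star equivalent to $W$, and a morphism $\sigma\colon W'\to H'$. Again by Lemma~\ref{lem:saturation}, $\pi\circ\sigma$ is a folding.

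The mean size of the support of $K_x$ is the supremum, over all colourings, of the mean number of colours on this support. It is therefore the same in $W'$ and $W$. A folding maps supports onto supports, so $\pi\circ\sigma$ is a covering. This proves (ii).

Now (a) implies (b) by (i), and it implies (c) by (ii). Conversely, each of (b) and (c) implies (a), since a graphing is edge equivalent to its core and to its retracts.
\end{proof}

\subsection{Locally sparse graphs}

Call a sequence $(G_n)$ with $|V_n|\to\infty$ \emph{locally sparse} if for every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every set $S$ with $|S|\leq\delta|V_n|$ spans at most $(1+\varepsilon)|S|$ edges. By a standard first moment calculation, random graphs with prescribed degrees between $3$ and $d$ have this property with high probability.

\begin{theorem}\label{thm:sparse}
A locally sparse sequence with all degrees between $3$ and $d$ is partition convergent if and only if it is local-global convergent.
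\end{theorem}

\begin{proof}
By Theorem~\ref{thm:core} and compactness, it is enough to show that every local-global limit point $G$ is star equivalent to $W=\core(G)$. We may assume that $W$ is a retract of $G$, with maps $\sigma\colon W'\to G$ and $\pi\colon G\to W$.

Two properties pass from the sequence to $W$, because they can be read from the quotients. First, $W$ has no atoms, since it has nearly equal partitions into arbitrarily many parts. Second, for every $\varepsilon>0$, all sets $S\subseteq W$ of sufficiently small measure satisfy
\begin{equation}\label{eq:sparse}
 \mu(S\times S)\leq(2+\varepsilon)\nu(S).
\end{equation}

We claim that $\pi$ is a covering. Let $U$ be the set of directed edges $(y,x)$ of $G$ such that $x$ has a neighbour $y'\neq y$ with $\pi(y')=\pi(y)$. Suppose that $U$ has positive measure. Let $U^+\supseteq U$ be the set of directed edges from which a non-backtracking walk can reach $U$.

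The non-backtracking random walk preserves the edge measure and never enters $U^+$ from outside. Hence it almost surely never leaves $U^+$. Take $(y,x)\in U^+$. Then $(x,z)\in U^+$ for all neighbours $z\neq y$ of $x$. Choose two such neighbours $z,z'$. Since $(z',x)$ precedes $(x,z)$, it belongs to $U^+$, and therefore so does $(x,y)$. Thus, for a set of vertices $x$ of positive measure, all edges leaving $x$ lie in $U^+$.

From such an $x$, take three non-backtracking walks with distinct first edges, each ending with an edge of $U$. Let $T$ be the image under $\pi$ of the set of their vertices. Since $\pi$ is a folding, $K_{\pi(v)}(T)$ is the number of neighbours of $v$ that are mapped into $T$. This number is at least three for $v=x$. It is at least two at the inner vertices of the walks, and also at their last vertices, by the definition of $U$. Writing $w=\pi(x)$, we obtain
\begin{equation}\label{eq:tripod}
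 w\in T,\qquad K_w(T)\geq3,\qquad K_v(T)\geq2\quad\text{for all }v\in T.
\end{equation}

For some $L$, therefore, a set of points $w\in W$ of positive measure admits a set $T\subseteq B_L(w)$ satisfying \eqref{eq:tripod}. Let $S_0$ be a set of such points of small positive measure, and let $S$ be the union of all the corresponding sets $T$. This set is Borel, as it is defined by a local condition. Since the weights are integers, $\nu(S)\leq(d+1)^L\nu(S_0)$. Hence
\[
 \mu(S\times S)\geq2\nu(S)+\nu(S_0)\geq\bigl(2+(d+1)^{-L}\bigr)\nu(S).
\]
This contradicts \eqref{eq:sparse} when $\nu(S_0)$ is small enough, and the claim follows.

For almost every $w\in W'$, the measures $\sigma_*K_w$ and $K_{\sigma(w)}$ are both supported on $N(\sigma(w))$. They have the same image under $\pi$, because $\pi$ and $\pi\circ\sigma$ are foldings. As $\pi$ is injective on $N(\sigma(w))$, they are equal. So $\sigma$ is a folding, and
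\[
 \calS_k(G)\subseteq\calS_k(W')=\calS_k(W)\subseteq\calS_k(G)
\]
for every $k$.
\end{proof}

\end{document}
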